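\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,thmtools,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Three Phases of Simplicial Contagion on Power~Law Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simplicial contagion is a standard model of spreading through group interactions. Infected vertices of a hypergraph recover at rate $1$, and a healthy vertex is infected at rate $\lambda$ by each edge whose other members are all infected.

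For $k$-uniform hypergraphs with power law exponent $\tau$, Jhun, Jo and Kahng predicted that the epidemic threshold vanishes exactly when $\tau<2+1/(k-1)$, and they computed the exponent of the endemic density. Their calculation is a mean-field approximation. It does not tell whether the process behaves this way on a fixed random hypergraph.

We answer this question for all $k\ge3$ and all $\tau>2$ other than the predicted critical value itself. For small $\lambda$ there are \emph{three} phases. If $\tau<2+1/(k-1)$, the infection survives for an exponential time, as predicted. However, the predicted density exponent is correct only for $\tau\le 2+1/k$, and we find the true one. If $2+1/(k-1)<\tau<2+1/(k-2)$, the density tends to zero, but only like a power of $1/\log t$, and the survival time is a stretched exponential. If $\tau\ge 2+1/(k-2)$, the infection dies out in logarithmic time.
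\end{abstract}

\section{Introduction}

The contact process, or SIS model, is the basic model of an infection that confers no immunity. On a finite network it always dies out. The main questions are how long this takes, how many vertices are infected in the meantime, and how both depend on the degrees.

\head{Contagion on graphs:}
Suppose the fraction of vertices of degree $d$ decays like $d^{-\tau}$. Heterogeneous mean-field theory predicts that the epidemic threshold is zero for $\tau\le3$ and positive for $\tau>3$~\cite{PV}. This is false. Building on the analysis of stars in~\cite{BBCS}, Chatterjee and Durrett~\cite{CD} showed that the threshold is also zero for $\tau>3$. The survival time is in fact exponential~\cite{MMVY}. Mountford, Valesin and Yao~\cite{MVY} determined the density for small infection rates, and found that the mean-field exponent fails for $5/2<\tau<3$. Bhamidi, Nam, Nguyen and Sly~\cite{BNNS} characterized the degree distributions that have a subcritical phase.

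\head{Simplicial contagion:}
Many spreading processes need reinforcement by a group. Iacopini, Petri, Barrat and Latora~\cite{IPBL} therefore proposed a model in which a group transmits only when all but one of its members are infected. This model and its variants have a large literature; see~\cite{LR,StOnge} and the survey~\cite{AAM}.

\head{The mean-field prediction:}
Jhun, Jo and Kahng~\cite{JJK} studied the model on $k$-uniform power law hypergraphs. With $s=\tau-2$, they predicted that the threshold is zero if $s<1/(k-1)$ and positive otherwise. In the first case they predicted that the density of infected vertices is of order
\begin{equation}\label{eq:mf}
\lambda^{1/(1-(k-1)s)}\qquad\text{as }\lambda\to0 .
\end{equation}
Both their calculation and their simulations use the annealed approximation, which replaces the hypergraph by its average. Other approximations suggest that a continuous transition needs pairwise interactions, and the survey~\cite[Section~III.C]{AAM} discusses this tension. The history of the graph case shows that such questions have to be decided on the process itself.

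\head{Rigorous work:}
Higham and de Kergorlay~\cite{HK} gave sufficient conditions for extinction on hypergraphs in terms of the largest eigenvalue of a co-membership matrix. That eigenvalue is unbounded in our setting. Fernley, Hirsch and Valesin~\cite{FHV} analyzed a contact process on the incidence graph of a spatial hypergraph, where one infected member suffices for transmission. Processes on random \emph{graphs} in which a vertex needs several infected neighbors were studied in~\cite{CD2,Nam}. To our knowledge, none of the above predictions of~\cite{JJK} has been proved or refuted.

\head{Our results:}
We work with the $k$-uniform configuration model on $n$ vertices, for fixed $k\ge3$ and $\tau>2$; see Section~\ref{sec:model}. Initially all vertices are infected. We write $X_t$ for the infected set at time $t$, $T$ for the extinction time, and $\rho_t=\E|X_t|/n$ for the density. Probabilities refer to both the hypergraph and the process, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$. Throughout,
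\[
s=\tau-2\qquad\text{and, if }s<\tfrac1{k-2},\qquad \xi=\frac{(k-1)s}{1-(k-2)s}.
\]
In Section~\ref{sec:fast} we show that, unlike on graphs, there is a phase of fast extinction.

\begin{restatable*}{theorem}{thmfast}\label{thm:fast}
Let $s\ge \frac1{k-2}$. There is $\lambda_0>0$ such that for every $\lambda\in(0,\lambda_0]$, w.h.p.\ $\frac12\log n\le T\le 5\log n$.
\end{restatable*}

Section~\ref{sec:endemic} treats the range in which the threshold was predicted to vanish.

\begin{restatable*}{theorem}{thmendemic}\label{thm:endemic}
Let $0<s<\frac1{k-1}$. For every $\lambda>0$, w.h.p.\ $T=\exp(\Theta(n))$. Moreover, there are $\lambda_0,c,C>0$ with the following property. For every $\lambda\in(0,\lambda_0]$ there are $t_0,b>0$ such that, for all large $n$ and all $t\in[t_0,\ee^{bn}]$,
\begin{align*}
c\,\lambda^{1/(1-(k-1)s)}&\le\rho_t\le C\,\lambda^{1/(1-(k-1)s)}&&\text{if }s<\tfrac1k,\\
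c\,\lambda^{1+2\xi}(\log\tfrac1\lambda)^{-\xi}&\le\rho_t\le C\,\lambda^{1+2\xi}(\log\tfrac1\lambda)^{\xi}&&\text{if }s\ge\tfrac1k.
\end{align*}
\end{restatable*}

So the transition at $\lambda=0$ is continuous, although there are no pairwise interactions. The two exponents agree at $s=1/k$. For larger $s$ the true exponent $1+2\xi$ is strictly smaller, which refutes~\eqref{eq:mf}. As $s$ increases to $1/(k-1)$, the predicted exponent diverges while the true one tends to $2k-1$.

In Section~\ref{sec:slow} we show that the remaining range is a third phase, which is absent from the mean-field picture.

\begin{restatable*}{theorem}{thmslow}\label{thm:slow}
Let $\frac1{k-1}<s<\frac1{k-2}$. There is $\lambda_0>0$ such that for every $\lambda\in(0,\lambda_0]$, w.h.p.
\[
\exp\bigl(n^{1/(2+\xi)-o(1)}\bigr)\le T\le\exp\bigl(n^{1/(1+\xi)+o(1)}\bigr).
\]
Moreover, for every fixed $a\in(0,\frac1{2+\xi})$ and $t=\exp(n^a)$, w.h.p.\ $|X_t|/n=(\log t)^{-\xi+o(1)}$. The lower bounds on $T$ and $|X_t|$ hold for all $\lambda>0$ and all $0<s<\frac1{k-2}$.
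\end{restatable*}

Hence the threshold for exponential survival vanishes below $\tau=2+\frac1{k-1}$ and does not vanish above it, as predicted. The threshold for fast extinction vanishes up to the larger exponent $2+\frac1{k-2}$. Table~\ref{tab:phases} gives an overview.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
range of $s=\tau-2$ & $\tau$ for $k=3$ & time $T$ & density & mean-field density\\
\midrule
$(0,\frac1k)$ & $(2,\frac73)$ & $\exp(\Theta(n))$ & $\lambda^{1/(1-(k-1)s)}$ & $\lambda^{1/(1-(k-1)s)}$\\[3pt]
$[\frac1k,\frac1{k-1})$ & $[\frac73,\frac52)$ & $\exp(\Theta(n))$ & $\lambda^{1+2\xi+o(1)}$ & $\lambda^{1/(1-(k-1)s)}$\\[3pt]
$(\frac1{k-1},\frac1{k-2})$ & $(\frac52,3)$ & stretched exp. & $(\log t)^{-\xi+o(1)}$ & $0$\\[3pt]
$[\frac1{k-2},\infty)$ & $[3,\infty)$ & $\Theta(\log n)$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\caption{The phases for small $\lambda$. The last column is the stationary density predicted in~\cite{JJK}.}
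\label{tab:phases}
\end{table}

\head{Techniques:}
Call the vertices of degree about $w$ or more \emph{hubs}. A typical hub lies in about $w^{1-(k-1)s}$ edges that consist of hubs only. These edges drive the mean-field calculation. It also lies in about $w^{1-(k-2)s}$ edges that have $k-1$ hubs and one light vertex. In such an edge the hubs infect the light vertex, which then helps to reinfect any hub that recovers. Edges of the second kind keep a hub infected for a long time, but they cannot restart it once its light neighbors have recovered. The two counts therefore give two different critical exponents.

For the upper bounds we charge each infection to one of the two lightest vertices of its edge, or to one of its first two vertices in a peeling order. Friedrich, Krohmer, Rothenberger, Sauerwald and Sutton~\cite{FKRSS} used the restriction to the two lightest members to reduce power law $k$-SAT to $2$-SAT. Our lower bounds adapt the exponential supermartingale for stars (see~\cite{HD}) to stars that depend on each other. The exploration in Section~\ref{sec:slow} is a variant of the peeling process for cores of random hypergraphs~\cite{Molloy}.

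\section{The Model and Basic Estimates}\label{sec:model}

Let $V=[n]$, $\gamma=1/(\tau-1)$ and $w_i=(n/i)^\gamma$. Fix $c_1,c_2>0$, and let $d_1,\dots,d_n$ be integers with
\begin{equation}\label{eq:deg}
\lfloor c_1w_i\rfloor\le d_i\le c_2w_i .
\end{equation}
Put $M_j=\sum_{i\le j}d_i$ and $M=M_n$, so that $M=\Theta(n)$. We assume that $m=M/k$ is an integer.

\begin{definition}[Power law hypergraph]
Give vertex $i$ exactly $d_i$ half-edges. Take $m$ \emph{cells} with $k$ ordered \emph{slots} each, and assign the half-edges to the slots by a uniformly random bijection. The edges of $H$ are the vertex sets of the cells that hold $k$ distinct vertices. Repeated edges are kept once.
\end{definition}

\begin{definition}[Simplicial contagion]
Every vertex has a Poisson \emph{recovery clock} of rate $1$, and becomes healthy when it rings. Every pair $(e,u)$ with $u\in e\in H$ has an \emph{infection clock} of rate $\lambda$. When it rings, $u$ becomes infected if $e\setminus\{u\}$ is entirely infected. All clocks are independent. We start from $X_0=V$ and put $T=\inf\{t:X_t=\emptyset\}$.
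\end{definition}

The process is monotone in $\lambda$ and in $H$. The infection clocks have total rate at most $\lambda M$. In any given state, an edge can infect at most one vertex. We write $\gen$ for the generator.

\head{The static model.}
In~\cite{JJK} a fixed number $m$ of edges is drawn, each from $k$ distinct vertices chosen with probabilities proportional to the $w_i$. Our theorems apply to this model as well. Fill the slots of $m$ or $2m$ cells independently with these probabilities. Only an $o(1)$ fraction of the cells repeat a vertex, so w.h.p.\ the static model lies between the two resulting hypergraphs. Given its degrees, each of them is a configuration model. The sorted degrees satisfy~\eqref{eq:deg} w.h.p., by Chernoff bounds for degrees above $\log^2n$ and by concentration of the degree counts below it (compare~\cite[Theorem~2.2]{FKRSS}).

\head{Notation.}
The letters $c,C$ denote positive constants that depend only on $k,\tau,c_1,c_2$ and may change from line to line. Asymptotic notation in the proofs refers to $n\to\infty$ with $\lambda$ fixed. For $j\in[n]$ let
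\[
\Theta_j=\frac{jw_j}{n}=w_j^{-s},\qquad D_j=w_j\Theta_j^{k-2}=w_j^{1-(k-2)s},\qquad G_j=w_j\Theta_j^{k-1}=w_j^{1-(k-1)s}.
\]
Comparing sums with integrals gives
\begin{equation}\label{eq:sums}
M_j\le Cn\Theta_j,\qquad \sum_{i>j}w_i^p\le C_p\,jw_j^p\quad\text{for }p>1+s .
\end{equation}
If $s<1/(k-2)$, then $D_j\ge1$ is decreasing in $j$, and
\begin{equation}\label{eq:D}
D_j=(n/j)^{1/(1+\xi)},\qquad jD_j=n\Theta_j^{k-1}=nD_j^{-\xi}.
\end{equation}

We often use the following form of the Chernoff bound. Let $\zeta_1,\zeta_2,\dots$ be an adapted sequence with values in $[0,B]$ whose conditional means sum to at most $\mu$. Since $\ee^x\le1+2x$ on $[0,1]$,
\begin{equation}\label{eq:chernoff}
\E\exp\Bigl(\sum_i\zeta_i/B\Bigr)\le\ee^{2\mu/B},\qquad\text{so}\qquad \Pr\Bigl[\sum_i\zeta_i\ge2\mu+3B\log n\Bigr]\le n^{-3}.
\end{equation}

\begin{lemma}\label{lem:slots}
Let $P_1,P_2,\dots$ be sets of half-edges.
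\begin{enumerate}
\item[(a)] Given $q$ distinct slots, the probability that the $i$-th of them holds an element of $P_i$ for all $i\le q$ is at most $\prod_{i\le q}(\ee|P_i|/M)$.
\item[(b)] Let $\mu=m\prod_{i\le k}(|P_i|/M)$. With probability at least $1-C\ee^{-c\mu}$, there are at least $c\mu$ cells whose $i$-th slot holds an element of $P_i$ for all $i\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $M(M-1)\cdots(M-q+1)\ge(M/\ee)^q$.

For (b) we may assume that $\mu$ is large. Note that $m\ge\mu$ and $|P_i|\ge\mu$. Reveal the first $\lfloor m/8\rfloor$ cells in turn. The number of elements of $P_i$ in them is hypergeometric with mean at most $|P_i|/8$, so it exceeds $|P_i|/4$ with probability at most $\ee^{-c\mu}$. As long as no $P_i$ has lost more than a quarter of its elements, the next cell is of the required kind with conditional probability at least $\prod_i(|P_i|/2M)$. Comparison with a binomial variable finishes the proof.
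\end{proof}

The last tool shows that the process stays in a given set of states for a long time.

\begin{lemma}\label{lem:exit}
Fix $H$, and let $\reg$ be a set of states that contains $X_0$.
\begin{enumerate}
\item[(a)] Let $g\ge0$ satisfy $\gen g\le\alpha$ on $\reg$, where $\alpha\ge0$. The probability that the process first leaves $\reg$ by time $t$, and does so into a state with $g\ge g_0$, is at most $(g(X_0)+\alpha t)/g_0$.
\item[(b)] Let $r,B,\eps>0$ be independent of $n$. Let $\reg=\{\Phi_i\le u_i\text{ for all }i\le r\}$, where each $\Phi_i$ changes by at most $B$ when one vertex changes its state. Suppose that $\Phi_i(X_0)\le u_i-\eps n$, and that $\gen\Phi_i\le-\eps n$ in all states of $\reg$ with $\Phi_i\ge u_i-\eps n$. Then there is $b>0$ such that w.h.p.\ $X_t\in\reg$ for all $t\le\ee^{bn}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Dynkin's formula at the exit time, followed by Markov's inequality.

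For (b) let $g_i=\exp(\eta(\Phi_i-u_i))$ with $\eta\le1/B$. The total jump rate is at most $n+\lambda M$, so
\[
\gen g_i\le g_i\bigl(\eta\,\gen\Phi_i+\eta^2B^2(n+\lambda M)\bigr).
\]
Let $\eta$ be a small enough constant. On $\reg$, the right-hand side is negative if $\Phi_i\ge u_i-\eps n$, and at most $O(n)\ee^{-\eta\eps n}$ otherwise. Apply (a) to each $g_i$ with $g_0=1$, and take $b=\eta\eps/2$.
\end{proof}

\section{Large Exponents Give Fast Extinction}\label{sec:fast}

Suppose we can select two vertices in every edge so that each vertex is selected only a bounded number of times. An edge that transmits has an infected selected vertex, so the process is subcritical for small $\lambda$. We show that such a selection exists apart from a few edges, and obtain the following theorem.

\thmfast

We say that $S\subseteq V$ \emph{supports} an edge $e$ if $|e\cap S|\ge k-1$. We call $S$ \emph{$q$-dense} if every vertex of $S$ lies in at least $kq$ edges supported by $S$. Unions of $q$-dense sets are $q$-dense, so there is a largest one, $S^*$. Let $F$ be the number of edges that $S^*$ supports.

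\begin{lemma}\label{lem:dense}
If $s\ge1/(k-2)$ and $q$ is a large enough constant, then $\E\,2^F\le2$.
\end{lemma}
\begin{proof}
Suppose $S^*=S$ with $|S|=j\ge1$. By Hall's theorem we can assign to each $v\in S$ its own $q$ supported edges that contain $v$. Assign every other supported edge to one of its vertices in $S$. Then $v$ receives $y_v\ge q$ edges, and $\sum_vy_v=F$.

Put $\gamma_0=\frac{k-2}{k-1}$. Our assumption on $s$ says that $\gamma\le\gamma_0$. Hence $d_v\le c_2(n/v)^{\gamma_0}$, and the degree sum $d(S)$ is at most $CM(j/n)^{1/(k-1)}$. In a cell assigned to $v$, one slot holds $v$ and $k-2$ further slots hold vertices of $S$. We have
\[
k^2m\cdot\frac{\ee d_v}{M}\Bigl(\frac{\ee\,d(S)}{M}\Bigr)^{k-2}\le\mu_v:=C_1(j/v)^{\gamma_0}
\]
for a constant $C_1$. By Lemma~\ref{lem:slots}(a), an assignment with given $S$ and $(y_v)$ exists with probability at most $\prod_{v\in S}\mu_v^{y_v}/y_v!$. Summing over all $y_v\ge q$ gives
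\[
\E\bigl[2^F;\,|S^*|=j\bigr]\le\sum_{|S|=j}\ \prod_{v\in S}\frac{(2\mu_v)^q\,\ee^{2\mu_v}}{q!}.
\]
Here $\sum_{v\in S}\mu_v\le C_1\sum_{v\le j}(j/v)^{\gamma_0}\le C_1kj$. Let $p=\gamma_0q\ge2$. The product formula for $\sinh$ shows that the sum of $\prod_{v\in S}v^{-2}$ over all $j$-sets of positive integers is $\pi^{2j}/(2j+1)!$. Since $\prod_{v\in S}v\ge j!$, we get
\[
\sum_{|S|=j}\ \prod_{v\in S}(j/v)^p\le\frac{j^{pj}}{j!^{\,p-2}}\cdot\frac{\pi^{2j}}{(2j+1)!}\le\pi^{2j}\ee^{pj}.
\]
Altogether,
\[
\E\bigl[2^F;\,|S^*|=j\bigr]\le\Bigl(\frac{\pi^2\ee^{2C_1k}(2\ee C_1)^q}{q!}\Bigr)^j\le2^{-j}
\]
if $q$ is large. The case $S^*=\emptyset$ contributes at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Start with $R=V$, and repeatedly remove from $R$ a vertex that lies in fewer than $kq$ edges supported by $R$. This ends with $R=S^*$. Order the vertices by their time of removal, with $S^*$ last.

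An edge that $S^*$ does not support has at least two vertices outside $S^*$. Select its first two vertices. Just before either of them is removed, $R$ still supports the edge. Thus every vertex is selected in fewer than $kq$ edges. For $\lambda\le\lambda_0=1/(2kq)$, the total infection rate in state $X$ is therefore at most
\[
\lambda(kq|X|+F)\le|X|/2+F,
\]
while the total recovery rate is $|X|$.

It follows that $\ee^{t/4}|X_t|$ is a supermartingale until $|X_t|\le4F$ for the first time. So w.h.p.\ this happens by time $4.5\log n$. From then on, $|X_t|$ is dominated by the chain that starts at $4F$ and has birth rate $i/2+F$ and death rate $i$ in state $i$. This chain hits $0$ after an almost surely finite time whose law depends only on $F$. By Lemma~\ref{lem:dense}, $F$ is tight, so this time is at most $\frac12\log n$ w.h.p.

For the lower bound, note that w.h.p.\ some recovery clock does not ring before time $\frac12\log n$.
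\end{proof}

\section{Small Exponents Give Exponential Survival}\label{sec:endemic}

The goal of this section is the following theorem.

\thmendemic

We first describe the structure that sustains the infection. It will be used again in Section~\ref{sec:slow}. By monotonicity we may assume $\lambda\le1$.

Choose $c_0\in(0,\frac12)$ such that $c_1w_i\ge2$ for all $i\le2c_0n$. Let $N\le c_0n$ tend to infinity, and write $D=D_N$ and $G=G_N$. The vertices in $U=[N]$ are the \emph{hubs}, and those in $(c_0n,2c_0n]$ are the \emph{petals}. Mark $\lfloor c_1w_N\rfloor$ half-edges of each hub and one half-edge of each petal.

\begin{definition}
Consider a cell that holds marked half-edges of $k$ distinct vertices and has the hub $h$ in its first slot. It is a \emph{core edge of $h$} if all its vertices are hubs. It is a \emph{petal edge of $h$} if its last slot holds a petal and all other slots hold hubs.
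\end{definition}

Every petal lies in at most one petal edge. Let $S,R\subseteq U$ be disjoint with $|R|\ge N/4$. Split $R$ into $k-1$ nearly equal parts, each of which has at least $cn\Theta_N$ marked half-edges. Using different parts for different slots, Lemma~\ref{lem:slots}(b) gives the following.

\begin{itemize}
\item[$(*)$] With probability at least $1-C\ee^{-c|S|D}$, the hubs in $S$ have in total at least $c|S|D$ petal edges whose other hubs all lie in $R$. The same holds for core edges, with $G$ in place of $D$.
\end{itemize}

A \emph{star} at $h$ is a family $E_h$ of core and petal edges of $h$ that are pairwise disjoint outside $h$.

\begin{lemma}\label{lem:stars}
Let $N=\Theta(n)$. Then w.h.p.\ there are stars $(E_h)_{h\in U}$ such that for every $Q\subseteq U$ with $|Q|\le N/2$,
\begin{enumerate}
\item[(a)] all but $CN/D$ hubs $h$ have at least $cD$ petal edges in $E_h$ that avoid $Q\setminus\{h\}$;
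\item[(b)] all but $CN/G$ hubs $h$ have at least $cG$ core edges in $E_h$ that avoid $Q\setminus\{h\}$.
\end{enumerate}
The constants $c,C$ do not depend on $N/n$.
\end{lemma}
\begin{proof}
First let $E_h$ consist of all core and petal edges of $h$. Let $C'$ be a large constant. A union bound over at most $4^N$ pairs shows that w.h.p.\ the first conclusion of $(*)$ holds for all $(S,R)$ with $|S|\ge C'N/D$. If $D<8C'$, then (a) is vacuous for $C=8C'$. Otherwise, suppose that $\lceil C'N/D\rceil\le N/4$ hubs violate the condition in (a). Let $S$ be the set of these hubs and $R=U\setminus(Q\cup S)$. This contradicts $(*)$. Part (b) is proved in the same way.

Each vertex has $O(1)$ marked half-edges. By Lemma~\ref{lem:slots}(a), the expected number of pairs of core or petal edges that share two vertices is $O(1)$. So w.h.p.\ only $o(N)$ of the families are not stars. We replace these by the empty family. Since $D,G=O(1)$, this only changes $C$.
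\end{proof}

Given stars $(E_h)$ and a state $X$, let $Y_h$ be the number of $e\in E_h$ with $e\setminus\{h\}\subseteq X$. Let $P_h$ be the number of petal edges in $E_h$ whose hubs other than $h$ are all infected. Put $\theta=\lambda/(8k)$ and
\[
f_h=\begin{cases}\ee^{-\theta Y_h}&\text{if }h\in X,\\ 2\ee^{-\theta Y_h}&\text{if }h\notin X.\end{cases}
\]

\begin{lemma}\label{lem:onestar}
If $h\notin X$, then $\gen f_h\le-\frac\lambda4Y_hf_h$. If $h\in X$, then $\gen f_h\le-f_h+4k\exp\bigl(-\frac{\lambda^2P_h}{64k^2}\bigr)$.
\end{lemma}
\begin{proof}
Infections never increase $f_h$, so we may ignore any of them. Since $E_h$ is a star, $Y_h$ decreases by one at rate $(k-1)Y_h$. This contributes at most $2k\theta Y_hf_h=\frac\lambda4Y_hf_h$ to $\gen f_h$.

A healthy $h$ is infected at rate at least $\lambda Y_h$, and this halves $f_h$. The first bound follows.

An infected $h$ recovers at rate $1$, and this doubles $f_h$. Also, at least $P_h-Y_h$ petal edges in $E_h$ have their petal as their only healthy vertex. Each of them raises $Y_h$ at rate at least $\lambda$. Using $1-\ee^{-\theta}\ge\theta/2$, and writing $x=\theta Y_h$ and $K=\lambda\theta P_h/2$, we get
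\[
\gen f_h+f_h\le\Bigl(2+\tfrac\lambda4Y_h-\tfrac{\lambda\theta}2(P_h-Y_h)\Bigr)\ee^{-x}\le(2+4kx-K)\,\ee^{-x}.
\]
The maximum of the last expression over all real $x$ is $4k\exp(-1-\frac{K-2}{4k})\le4k\ee^{-K/(4k)}$.
\end{proof}

There are two ways to keep the hubs infected. The first uses core edges only. The second uses petal edges, and needs core edges just to restart the few hubs that have failed.

\begin{lemma}\label{lem:lower}
There are constants $C_2,\lambda_0,c>0$ with the following property. Let $\lambda\le\lambda_0$ and $N=\Theta(n)$, and suppose that
\[
\text{(I)}\quad\lambda G\ge C_2\qquad\text{or}\qquad\text{(II)}\quad\lambda^2D\ge C_2\log\tfrac1\lambda\ \text{ and }\ G\ge C_2 .
\]
Then for some $b>0$, w.h.p.\ $|X_t|\ge c\lambda n\Theta_N^{k-1}$ for all $t\le\ee^{bn}$.
\end{lemma}
\begin{proof}
Fix stars as in Lemma~\ref{lem:stars}, and let $c,C$ be the constants of that lemma. In both cases $D\ge G\ge C_2$. Let $Q=U\setminus X$, let $Z$ be the number of infected petals, and let $\Psi=\sum_hf_h$. Put $z=cND/4$ and $\delta=1/24$. We apply Lemma~\ref{lem:exit}(b) to the set $\reg$ defined by
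\[
|Q|\le N/2,\qquad -Z\le-\lambda z/8,\qquad\text{and, in case (II) only,}\qquad\Psi\le\delta N .
\]
The three functions have bounded jumps, because every vertex has $O(1)$ marked half-edges. We check the drifts on $\reg$.

\emph{Drift of $Z$.} By Lemma~\ref{lem:stars}(a), at least $N/4$ infected hubs have $P_h\ge cD$. So at least $z$ petals lie in an edge whose other vertices are all infected. If $Z\le\lambda z/4$, then $\gen Z\ge\lambda(z-Z)-Z\ge\lambda z/2$.

\emph{Drift of $|Q|$.} All but $N/8$ hubs satisfy $\lambda Y_h\ge16$. In case (I) this follows from Lemma~\ref{lem:stars}(b). In case (II), a hub with $\lambda Y_h<16$ has $f_h\ge1/\ee$, so there are at most $\ee\delta N\le N/8$ such hubs. If $|Q|\ge N/4$, then $\gen|Q|\le N-16\cdot N/8=-N$.

\emph{Drift of $\Psi$ in case (II).} By Lemmas~\ref{lem:stars} and~\ref{lem:onestar}, the quantity $\gen f_h+\frac\lambda4f_h$ is at most
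\begin{itemize}
\item $0$, if $h$ is healthy and $Y_h\ge1$;
\item $\lambda/2$, for the at most $CN/G$ other healthy hubs;
\item $4k\lambda^{cC_2/(64k^2)}\le\lambda^2$, if $h$ is infected and $P_h\ge cD$;
\item $4k$, for the at most $CN/D\le C\lambda^2N$ other infected hubs.
\end{itemize}
For large $C_2$ and small $\lambda_0$ this gives $\gen\Psi\le-\lambda\Psi/4+\lambda\delta N/16$. Thus $\gen\Psi\le-\lambda\delta N/16$ whenever $\Psi\ge\delta N/2$.

Initially $Q=\emptyset$ and $Z\ge z$. In case (II) we also have $\Psi\le CN/D+N\ee^{-\theta cD}\le\delta N/2$ initially. Hence Lemma~\ref{lem:exit}(b) applies. On $\reg$ we have $|X|\ge\lambda z/8$, and $ND=n\Theta_N^{k-1}$.
\end{proof}

The next lemma shows that there is no substantially better way to survive. Its proof gives each vertex a potential and charges every infection to the lightest infected vertex of the edge.

\begin{lemma}\label{lem:upper}
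Let $s<1/(k-1)$ and $p>0$. There are $\eps,\lambda_0>0$ with the following property. Let $\lambda\le\lambda_0$ and $N=\Theta(n)$, and suppose that $\lambda G\le\eps$ and $\lambda^2D\le\eps/\log\frac1\lambda$. Then for all large $n$ and all $t$,
\[
\rho_t\le\Bigl(\frac1D+C\lambda\Bigr)\Theta_N^{k-1}+2\lambda^p+(1+C\lambda D)\,\ee^{-t/2}.
\]
\end{lemma}
\begin{proof}
Let $A$ be a constant to be chosen. Put $\varphi(v)=0$ for $v\le N$ and $\varphi(v)=1+A\lambda D_v$ for $v>N$. Since $2-(k-2)s>1+s$, \eqref{eq:sums} gives
\begin{equation}\label{eq:phibar}
\frac1M\sum_ud_u\varphi(u)\le1+CA\lambda G\le2,
\end{equation}
provided that $\eps$ is small in terms of $A$.

For $u\in e\in H$, let $\pi(e,u)$ be the vertex with the largest index in $e\setminus\{u\}$. Define
\[
I_v=\lambda\sum_{(e,u):\,\pi(e,u)=v}\varphi(u),\qquad\Sigma=\sum_v\bigl(I_v-\varphi(v)/2\bigr)_+,\qquad\Phi(X)=\sum_{u\in X}\varphi(u).
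\]
The edge $e$ can infect $u$ only if $\pi(e,u)\in X$. Hence $\gen\Phi\le-\Phi+\sum_{v\in X}I_v\le-\Phi/2+\Sigma$. As $\Sigma$ depends only on $H$, we obtain
\begin{equation}\label{eq:gronwall}
\E|X_t|\le N+\E\Phi(X_t)\le N+n(1+A\lambda D)\,\ee^{-t/2}+2\,\E\Sigma .
\end{equation}

It remains to bound $\E\Sigma$. If $\pi(e,u)\le N$, then $e\setminus\{u\}\subseteq[N]$. By Lemma~\ref{lem:slots}(a) and~\eqref{eq:phibar},
\[
\E\sum_{v\le N}I_v\le\lambda\,mk\,(\ee M_N/M)^{k-1}\cdot2\ee\le C\lambda n\Theta_N^{k-1}.
\]

Now let $v>N$, so that $d_v=O(1)$. Reveal the cells that contain $v$ one at a time. Each contributes at most $B=k\lambda(1+A\lambda D)$ to $I_v$. A contribution from $u$ requires the remaining $k-2$ slots to hold vertices of $[v]$. Only $O(1)$ slots are ever revealed, so by~\eqref{eq:phibar} the conditional mean of each contribution is at most $4k\lambda(2M_v/M)^{k-2}$. These means sum to at most $C_3\lambda D_v$, where $C_3$ does not depend on $A$. We choose $A=8C_3$, so that the sum is at most $\varphi(v)/8$. Using $x_+\le B\ee^{x/B}$ and~\eqref{eq:chernoff}, we get
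\[
\E\bigl(I_v-\varphi(v)/2\bigr)_+\le B\,\ee^{-\varphi(v)/(4B)}\le B\,\ee^{-1/(4B)}.
\]
For small $\lambda$ we have $B\le2kA\eps/\log\frac1\lambda\le1$. So the last expression is at most $\lambda^p$ if $\eps\le1/(8kAp)$. Insert these bounds into~\eqref{eq:gronwall} and use $N=n\Theta_N^{k-1}/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endemic}]
Since $s<1/(k-1)$, we have
\[
\Theta_N^{k-1}=G^{-(k-1)s/(1-(k-1)s)}=D^{-\xi},\qquad D=G^{\nu}\quad\text{with}\quad\nu=\frac{1-(k-2)s}{1-(k-1)s}>1 .
\]
Note that $\nu<2$ if and only if $s<1/k$. For small $\lambda$ and large $n$, we can choose $N=\Theta(n)$ so that $G$, or $D$, is within a factor $2$ of any of the values below, on whichever side is needed.

\emph{Lower bounds.} Apply Lemma~\ref{lem:lower} with $G$ about $C_2/\lambda$ if $s<1/k$, and with $D$ about $C_2\lambda^{-2}\log\frac1\lambda$ if $s\ge1/k$. In the second case $G=D^{1/\nu}\ge C_2$ for small $\lambda$. This gives both lower bounds on $\rho_t$. It also gives $T\ge\ee^{bn}$ w.h.p., which extends to all $\lambda>0$ by monotonicity.

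\emph{Upper bounds.} Apply Lemma~\ref{lem:upper} with $p$ larger than both exponents in the theorem. If $s<1/k$, take $G$ about $\eps/\lambda$. The condition on $D$ then holds for small $\lambda$, because $\nu<2$. If $s\ge1/k$, take $D$ about $\eps\lambda^{-2}/\log\frac1\lambda$. Then $G\le\sqrt D\le\eps/\lambda$ for small $\lambda$. In both cases $1/D\le\lambda$ for small $\lambda$. So $\rho_t\le C\lambda\Theta_N^{k-1}$ for $t\ge t_0(\lambda)$, which is the claimed bound.

Finally, in each unit of time, all recovery clocks and no infection clock ring with probability $\ee^{-O(n)}$. Hence $T\le\ee^{O(n)}$ w.h.p.
\end{proof}

\section{Intermediate Exponents Give Slow Extinction}\label{sec:slow}

We now turn to the range in which a hub has many petal edges but typically no core edge.

\thmslow

The lower bounds come from hubs that are so large that none of them fails in the given time.

\begin{lemma}\label{lem:slowlower}
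Let $s<1/(k-2)$, $\lambda>0$ and $0<a<1/(2+\xi)$. Then w.h.p.\ $|X_t|\ge n^{1-a\xi-o(1)}$ for all $t\le\exp(n^a)$.
\end{lemma}
\begin{proof}
We may assume $\lambda\le1$, and we use the notation of Section~\ref{sec:endemic}. Choose $N$ such that $D=\Theta(n^a\log^3n)$, and let $\ell=\lfloor D/\log^2n\rfloor=\Theta(n^a\log n)$. By~\eqref{eq:D}, $N=nD^{-1-\xi}$. So $N=o(n)$, and $D=o(N)$ by our assumption on $a$.

Apply $(*)$ with $S=\{h\}$ and $R=U\setminus(Q\cup\{h\})$, for all hubs $h$ and all $Q\subseteq U$ with $|Q|\le k\ell$. There are $\exp(O(D/\log n))$ such pairs. So w.h.p.\ every hub has a petal edge whose other hubs avoid any given $k\ell$ hubs. We can therefore greedily choose for every $h$ a star $E_h$ of $\ell$ petal edges.

Let $B_h$ be the number of healthy hubs other than $h$ in the edges of $E_h$. Put $y=\lambda\ell/(32k)$ and $\beta=\lambda^2\ell/(128k^2)=2\theta y$. Let $\reg$ be the set of states in which $Y_h\ge y$ and $B_h\le\ell/2$ for all hubs $h$.

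On $\reg$ we have $P_h\ge\ell/2$, so $\gen f_h\le4k\ee^{-\beta}$ by Lemma~\ref{lem:onestar}. Initially $f_h=\ee^{-\theta\ell}\le\ee^{-\beta}$, and $Y_h<y$ implies $f_h\ge\ee^{-\beta/2}$. By Lemma~\ref{lem:exit}(a), the probability of leaving $\reg$ by time $t$ because $Y_h<y$ is at most $(1+4kt)\,\ee^{-\beta/2}$.

On $\reg$, every healthy hub is infected at rate at least $\lambda y$. Hence
\[
\gen\,2^{B_h}\le2^{B_h}\bigl(k\ell-\lambda yB_h/2\bigr).
\]
The right-hand side is negative for $B_h>64k^2/\lambda^2$, so it is always at most $O(\ell)$. The probability of leaving $\reg$ by time $t$ because $B_h>\ell/2$ is thus at most $(1+O(\ell t))\,2^{-\ell/2}$.

For $t=\exp(n^a)$, both bounds are $o(1/n)$, and we take a union bound over $h$. On $\reg$, at least $Ny$ petals are infected, and $Ny=n^{1-a\xi-o(1)}$ by~\eqref{eq:D}.
\end{proof}

For the upper bounds we use that the loss of a hub is usually irreversible.

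\begin{definition}
A set $A\subseteq V$ is \emph{closed} if no cell has exactly $k-1$ slots that hold vertices of $A$.
\end{definition}

Once $X_t$ is contained in a closed set, it stays there. We construct a chain of closed sets with small increments, along which the process can descend one step at a time.

\begin{lemma}\label{lem:chain}
Let $\frac1{k-1}<s<\frac1{k-2}$. There is a constant $\delta>0$ such that the following holds w.h.p., with $N=\lceil\log^2n\rceil$ and $J=\lfloor\delta n\rfloor$. There are closed sets $A_N\subseteq A_{N+1}\subseteq\dots\subseteq A_J$ with
\[
[j]\subseteq A_j,\qquad|A_j|\le CjD_j,\qquad\text{and, for }j>N,\qquad|A_j\setminus A_{j-1}|\le CD_j\log n .
\]
\end{lemma}
\begin{proof}
\emph{The exploration.} We grow a set $A$ while revealing the bijection. A half-edge is \emph{active} if its vertex is in $A$ and its slot has not been revealed. In one \emph{step} we pick an active half-edge and reveal its slot, which we call \emph{primary}. If the cell of this slot now has exactly $k-1$ revealed slots, the step \emph{fires}. In that case we also reveal the half-edge in the last slot and add its vertex to $A$.

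Stage $N$ begins with $A=[N]$, and stage $j>N$ begins by adding $j$ to $A$. A stage ends when no half-edge is active, and $A_j$ is the set $A$ at the end of stage $j$. At that moment the revealed half-edges are exactly those of $A_j$, and no cell has exactly $k-1$ revealed slots. So $A_j$ is closed.

\emph{Partly filled cells.} Let $t_j=\lceil Kn\Theta_j\rceil$, with a constant $K$ such that $M_j\le t_j/4$ for all $j$. The numbers $t_j$ are nondecreasing. Let $\delta$ be so small that $t_J\le M/4$. During the first $t_J$ steps, at least $M/2$ slots are unrevealed. So a given slot becomes primary in a given step with conditional probability at most $2/M$. Consequently, for $t\le t_J$, any $q$ given slots are all primary after $t$ steps with probability at most $(2t/M)^q$.

Let $R_i(t)$ be the number of cells with at least $i$ primary slots after $t$ steps. Then
\[
\Pr[R_i(t)\ge x]\le\bigl(\ee\,m\,2^k(2t/M)^i/x\bigr)^x
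\]
for positive integers $x$. Since $n\Theta_j^{k-2}\ge n\Theta_j^{k-1}=jD_j\ge\log^2n$, there is a constant $C_4$, independent of $\delta$, such that w.h.p.
\begin{equation}\label{eq:cells}
R_i(t_j)\le C_4n\Theta_j^i\qquad\text{for }i\in\{k-2,k-1\}\text{ and all }N\le j\le J .
\end{equation}

\emph{Regular steps.} Call the $t$-th step \emph{regular} if it belongs to a stage $j$ with $t\le t_j$ and $R_{k-2}(t-1)\le C_4n\Theta_j^{k-2}$. This is determined by the past. A step fires only if it hits one of the two free slots of a cell with $k-2$ primary slots. So a regular step of stage $j$ fires with conditional probability at most $C\Theta_j^{k-2}$.

For a regular step, let $\zeta$ be the degree of the new vertex that it adds to $A$. Put $\zeta=0$ if there is no such vertex or if the step is not regular. In stage $j$ a new vertex has index larger than $j$, so $\zeta\le b_j:=c_2w_j$. As $s<1$, we can apply~\eqref{eq:sums} with $p=2$ and obtain
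\[
\E[\zeta\mid\text{past}]\le C\Theta_j^{k-2}\cdot\frac2M\sum_{i>j}d_i^2\le Cw_j\Theta_j^{k-1}=CG_j .
\]
Since $s>1/(k-1)$, we have $G_j\le\delta^{\gamma((k-1)s-1)}$. So the conditional mean is at most $1/4$ if $\delta$ is small.

Let $\Sigma_{j,u}$ be the sum of $\zeta$ over the first $u$ steps after the start of stage $j$. By~\eqref{eq:chernoff} and a union bound, w.h.p.
\begin{equation}\label{eq:window}
\Sigma_{j,u}\le u/2+3b_j\log n\qquad\text{for all }N\le j\le J\text{ and }u\le M .
\end{equation}
In the same way, w.h.p.\ the following holds for every $j$: among the first $8b_j\log n$ steps of stage $j$, at most $CD_j\log n$ are regular and fire. Here we use $b_j\Theta_j^{k-2}=c_2D_j$ and $D_j\ge1$. We assume from now on that all these events occur.

\emph{All steps are regular.} Otherwise let $t$ be the first step that is not, and let $j$ be its stage. By~\eqref{eq:cells}, $t>t_j$. Every step uses up an active half-edge, so
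\[
t\le M_j+\Sigma_{N,t-1}\le t_j/4+t/2+3b_N\log n .
\]
But $b_N\log n=o(Nw_N)=o(t_j)$. This gives $t<t_j$, a contradiction.

\emph{Conclusion.} Stage $j$ ends within the first $t_j$ steps. A cell in which a step fires has $k-1$ primary slots. Hence $|A_j|\le j+R_{k-1}(t_j)\le CjD_j$ by~\eqref{eq:cells} and~\eqref{eq:D}. If stage $j>N$ has $u$ steps, then $u\le b_j+\Sigma_{j,u}$, and~\eqref{eq:window} gives $u\le8b_j\log n$. So at most $CD_j\log n$ of these steps fire.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
The lower bounds follow from Lemma~\ref{lem:slowlower}, where $a$ can be taken arbitrarily close to $1/(2+\xi)$. For the upper bounds, fix a chain as in Lemma~\ref{lem:chain} and put $A_{N-1}=\emptyset$. Then $|A_i\setminus A_{i-1}|\le CD_i\log^2n$ for all $N\le i\le J$.

\emph{Reaching $A_J$.} Vertices outside $A_J$ have degree at most $\Delta=c_2\delta^{-\gamma}$. Since $A_J$ is closed, an edge that can infect a vertex outside $A_J$ contains an infected vertex outside $A_J$. So $|X\setminus A_J|$ increases at rate at most $\lambda\Delta|X\setminus A_J|$. For $\lambda\le\lambda_0=\min\{1,1/(2\Delta)\}$ we get $\E|X_t\setminus A_J|\le n\ee^{-t/2}$. Thus w.h.p.\ $X_t\subseteq A_J$ from time $4\log n$ on.

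\emph{Descending the chain.} Suppose that $X_t\subseteq A_i$, and let $r=|A_i\setminus A_{i-1}|$. Consider the event that during the next $1/n$ time units no infection clock rings, while the recovery clocks of all vertices in $A_i\setminus A_{i-1}$ do. It has probability at least $c(2n)^{-r}$ and moves the process into $A_{i-1}$. If it fails, the process is still in $A_i$, and we try again. So the expected time needed for this step is at most $C(2n)^r/n$.

We sum over $i>j$ and use that $D_i$ is decreasing. By Markov's inequality, for any given $j$ with $N-1\le j\le J$, w.h.p.
\[
X_t\subseteq A_j\qquad\text{for all }t\ge\exp(CD_j\log^3n).
\]
For $j=N-1$ this gives $T\le\exp(Cn^{1/(1+\xi)}\log^3n)$ by~\eqref{eq:D}. Given $a$, choose $j$ with $D_j=\Theta(n^a/\log^4n)$, so that $N\le j\le J$ for large $n$. At time $t=\exp(n^a)$ we then have w.h.p.
\[
|X_t|\le|A_j|\le CnD_j^{-\xi}=n^{1-a\xi+o(1)}.\qedhere
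\]
\end{proof}

\section{Discussion}

On power law hypergraphs, the epidemic threshold splits in two. Exponential survival at every infection rate ends at $\tau=2+\frac1{k-1}$, while fast extinction only becomes possible at $\tau=2+\frac1{k-2}$. We close with three remarks.

First, our proofs need $k\ge3$, but the formulas are consistent with the graph case. For $k=2$ the two exponents in Theorem~\ref{thm:endemic} become $1/(3-\tau)$ and $2\tau-3$, with the crossover at $\tau=5/2$, as in~\cite{MVY}. The bound $2+\frac1{k-2}$ becomes infinite, in line with~\cite{CD}.

Second, the intermediate phase has no counterpart on power law graphs. Lee, Shim and Noh~\cite{LSN} proposed a phase of this kind for graphs, in which hubs fail one after another and the density decays logarithmically. On a graph, however, a surviving hub can restart a distant one along a path. In a hypergraph a single path does not suffice. The closed sets of Section~\ref{sec:slow} make this obstruction precise.

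Third, some finer questions remain open. At $\tau=2+\frac1{k-1}$ we show stretched exponential survival for every $\lambda>0$, but we do not decide whether survival is exponential. We have not determined the exact exponent of $\log T$ in Theorem~\ref{thm:slow}, nor the exact logarithmic factor in Theorem~\ref{thm:endemic}. Our upper bounds concern small $\lambda$, so they do not address the hybrid transition that~\cite{JJK} predict at a positive threshold.

\end{document}
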